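\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\W}{\boldsymbol{\mathsf{W}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SW}{\mathsf{SWAP}}

\begin{document}

\begin{center}
\LARGE{Projective 2-designs from the finite Fourier Transform beyond prime dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
For primes $d=3$ (mod $4$), Zauner showed that the Weyl-Heisenberg orbit of a certain orthonormal eigenbasis of the Fourier matrix is a \emph{projective $2$-design}. He raised the question of other dimensions.

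We prove that in \emph{every} sufficiently large dimension $d\neq2$ (mod $4$), a bounded number of orthonormal eigenbases generates an exact, equally weighted $2$-design. For $d=2$ (mod $4$) no family of eigenvectors does. For all primes $d=1$ (mod $4$) we give explicit solutions: two orthonormal eigenbases, or a single eigenbasis with just one non-orthogonal pair.
\end{abstract}

\section{Motivation: Eigenbases of the Fourier matrix}

The Hermite functions are a distinguished eigenbasis of the Fourier Transform on the line. The $d\times d$ Fourier matrix has no equally obvious one. For prime $d$, natural bases come from the Clifford matrices commuting with it, see {\sc Balian} and {\sc Itzykson}~\cite{BI86} and {\sc Gurevich, Hadani} and {\sc Sochen}~\cite{GHS08}. {\sc Zauner}~\cite{Za22} proved that for primes $d=4k+3$ this basis generates a $2$-design of $d^3$ vectors under the Weyl-Heisenberg group. His numerical search found no such basis for $d=4,5,6$.

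Without the eigenvector condition, small $2$-designs are available in all dimensions. {\sc Arman, Bondarenko, Prymak} and {\sc Radchenko}~\cite{ABPR26} give designs of size $8d(d+1)$, and {\sc Radchenko} and {\sc Wheeler} have announced the existence of SICs (see the account in~\cite{Va26}). With the eigenvector condition, we know of no extension of Zauner's theorem.

Theorem~\ref{T:main} below replaces the primes $4k+3$ by all large dimensions in which such a design can exist at all. The price is a constant factor in the number of vectors.

\section{Weyl-Heisenberg Matrices and Fourier Matrix}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Let $\tau=-e^{i\pi/d}$, $\omega=\tau^2$, $\bo U|\bo e_x\rangle=\omega^x|\bo e_x\rangle$ and $\bo V|\bo e_x\rangle=|\bo e_{x+1}\rangle$. For $p,q\in\Z^2$ put
\[
\W_p=\tau^{p_1p_2}\bo V^{p_1}\bo U^{p_2},\qquad [p,q]=p_2q_1-p_1q_2 .
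\]
Then $\W_p^*=\W_{-p}$ and $\W_p\W_q=\tau^{[p,q]}\W_{p+q}$. Up to a sign, $\W_p$ depends only on $p$ mod $d$. Sums over $p$ run through $\Z_d^2$. For every matrix $\bo X$,
\begin{equation}\label{E:orth}
\sum_p|\tr(\bo X\W_p)|^2=d\|\bo X\|_2^2,\qquad \sum_p\W_p\bo X\W_{-p}=d\tr(\bo X)\bo I .
\end{equation}

The Fourier matrix $\bo F=(\omega^{xy}/\sqrt d)$ satisfies $\bo F\W_p\bo F^{-1}=\W_{\varrho p}$, where $\varrho p=(-p_2,p_1)$. Its eigenprojections are $\bo P_\lambda=\frac14\sum_{k=0}^3\lambda^{-k}\bo F^k$ with $\lambda^4=1$.

Let $k=1,2,3$. Conjugation by $\W_u$ shows that $|\tr(\bo F^k\W_p)|$ is invariant under $p\mapsto p+(\varrho^{-k}-1)u$. So it depends only on the class of $p$ modulo $2\Z_d^2$, and by~\eqref{E:orth} it is at most $2$. Hence
\begin{equation}\label{E:tr}
n_\lambda:=\rank\bo P_\lambda=d/4+O(1),\qquad \tr(\bo P_\lambda\W_p)=O(1)\quad(p\ne0).
\end{equation}
Every fixed point $h\in\Z_d^2$ of $\varrho^k$ is a \emph{half-period}, that is, $2h=0$. For even $d$ the nonzero half-periods are $h_1=(\frac d2,0)$, $h_2=(0,\frac d2)$ and $h_3=(\frac d2,\frac d2)$. If $d\ne2$ (mod $4$), the matrix $\W_h$ of a half-period does not depend on its representative in $\Z^2$.

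\section{Projective $2$-designs}

A finite family of unit vectors is a \emph{$2$-design} if the average of $(|\psi\rangle\langle\psi|)^{\otimes2}$ is $(\bo I+\SW)/(d(d+1))$. A family $\Psi$ \emph{generates} a $2$-design if the vectors $\W_p\psi$, $\psi\in\Psi$, $p\in\Z_d^2$, form one.

Let $\chi_\psi(p)=\langle\psi|\W_p|\psi\rangle$ and $\mu(\psi)=\max_{p\neq0}|\chi_\psi(p)|$. Define the \emph{defect} of $\Psi$ by
\[
D(0)=0,\qquad D(p)=\sum_{\psi\in\Psi}\Big(|\chi_\psi(p)|^2-\frac1{d+1}\Big)\quad(p\ne0).
\]
The average of $(|\psi\rangle\langle\psi|)^{\otimes2}$ over one orbit is $d^{-2}\sum_p|\chi_\psi(p)|^2\,\W_p\otimes\W_{-p}$, and $\SW=\frac1d\sum_p\W_p\otimes\W_{-p}$. So $\Psi$ generates a $2$-design if and only if $D=0$.

The transform $\hat f(p)=\frac1d\sum_q\omega^{[p,q]}f(q)$ is a unitary involution. Expanding $|x\rangle\langle x|$ in the $\W_q$ gives
\begin{equation}\label{E:dual}
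|\langle u|\W_p|x\rangle|^2=\widehat{\chi_u\overline{\chi_x}}\,(p).
\end{equation}
In particular $|\chi_\psi|^2$ is its own transform. So the defect of a family of eigenvectors of $\bo F$ lies in the Euclidean space
\[
\cE=\{f:\Z_d^2\to\mathbb R\ :\ \hat f=f,\ f\circ\varrho=f,\ f(0)=0\}.
\]
All $f\in\cE$ satisfy $\sum_pf(p)=0$.

\begin{proposition}\label{P:no}
For $d=2$ (mod $4$), no family of eigenvectors of $\bo F$ generates a $2$-design, even if weights are allowed.
\end{proposition}
\begin{proof}
We have $\bo F\W_{h_3}\bo F^{-1}=(-1)^{d/2}\W_{h_3}=-\W_{h_3}$. So $\chi_\psi(h_3)=0$ for every eigenvector.
\end{proof}

\section{The Clifford group and examples for primes $d=4k+1$}

For an odd prime $d$ and $G\in SL(2,\Z_d)$ there is a \emph{Clifford matrix} $\bo U_G$, unitary and unique up to a phase, with $\bo U_G\W_p\bo U_G^{-1}=\W_{Gp}$ ({\sc Appleby}~\cite{Ap05}). Applying it to a family only permutes the values of the defect.

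\begin{proposition}\label{P:prime}
Let $d=4k+1$ be prime.
\begin{itemize}
\item[(a)] There is a basis of unit eigenvectors of $\bo F$ that generates a $2$-design. All its pairs are orthogonal except one, whose overlap has modulus less than $(\sqrt3-1)/\sqrt d$.
\item[(b)] There are two orthonormal eigenbases that together generate a $2$-design. They share $d-2$ vectors, which are counted twice.
\item[(c)] For $d=5$ no single orthonormal eigenbasis generates a $2$-design.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\iota^2=-1$ in $\Z_d$. Then $\varrho$ is conjugate to $\operatorname{diag}(\iota,\iota^{-1})$ in $SL(2,\Z_d)$. As in~\cite{BI86,GHS08}, we may therefore replace $\bo F$ by the permutation $|\bo e_x\rangle\mapsto|\bo e_{\iota x}\rangle$. The $d-2$ nontrivial multiplicative characters, normalized, are eigenvectors. Their orthogonal complement is the plane spanned by $\bo e_0$ and $u=d^{-1/2}\sum_x\bo e_x$, which is fixed pointwise.

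For a unit vector $a=\alpha\bo e_0+\beta u$ put $\zeta=(d-1)\bar\alpha\beta/\sqrt d$. Then
\[
\chi_a(p)=|\alpha|^2\delta_{p_1,0}+|\beta|^2\delta_{p_2,0}+\tfrac2{d-1}\re(\zeta\tau^{-p_1p_2}).
\]
The normalization $\chi_a(0)=1$ shows that a value $\zeta$ occurs exactly if
\begin{equation}\label{E:occurs}
d-1-2\re\zeta\ge2\sqrt d\,|\zeta| .
\end{equation}
The \emph{mirror image} $\beta\bo e_0+\alpha u$ has parameter $\bar\zeta$, and its overlap with $a$ is $(1+2\re\zeta)/\sqrt d$. The vector $\bo e_0$ has $\zeta=0$ and the trivial character has $\zeta=-1$. Since $\zeta$ is linear in $|a\rangle\langle a|$, the parameters of any orthonormal pair add up to $-1$.

By orthogonality of characters and injectivity of $x\mapsto x/(x+p_1)$, the sum of $|\chi_\psi(p)|^2$ over all $d-1$ characters is $\frac{d-2}{d-1}$ for $p_1\ne0$. For $p_1=0\neq p_2$ it is $\frac1{d-1}$. Take $m$ copies of the nontrivial characters and $2m$ unit vectors from the plane. Subtracting the trivial character, we get for $p_1p_2\ne0$
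\[
\frac{(d-1)^2}{2}D(p)=\sum|\zeta|^2-\frac{2md}{d+1}+\re\Big(\big(\textstyle\sum\zeta^2-m\big)\omega^{-p_1p_2}\Big).
\]
This vanishes for all such $p$ if and only if
\begin{equation}\label{E:zeta}
\sum\zeta^2=m,\qquad\sum|\zeta|^2=\frac{2md}{d+1}.
\end{equation}
On both punctured axes the nontrivial characters contribute $(d-2)/(d-1)^2$ per copy. For a mirror symmetric family, $D$ therefore takes a single value on the axes. Since $\sum_pD(p)=0$, condition~\eqref{E:zeta} then gives $D=0$.

(a) Take $\zeta=(-\sqrt{3d+1}+i\sqrt{d-1})/(2\sqrt{d+1})$ and the mirror image. This satisfies~\eqref{E:zeta} with $m=1$. It satisfies~\eqref{E:occurs} because $|\zeta|<1$ and $1<-2\re\zeta<\sqrt3$.

(b) Take the orthonormal pair $\zeta=-\frac12\pm w$ with $w=(\sqrt{2d}+i\sqrt{d-1})/(2\sqrt{d+1})$, and its mirror image. This satisfies~\eqref{E:zeta} with $m=2$. The left side of~\eqref{E:occurs} is positive, and its square exceeds that of the right side by $d(d-1)(d-2)/(d+1)$.

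(c) For $d=5$ the plane is an eigenspace and the other eigenvalues are simple. For an orthonormal pair $\zeta=-\frac12\pm w$, the equation $\sum\zeta^2=1$ forces $w=\pm\frac12$. Then $\sum|\zeta|^2=1\ne\frac53$.
\end{proof}

\section{2-designs from the Fourier matrix}

From now on $d$ is large and $d\ne2$ (mod $4$). Our main result is the following.

\begin{theorem}\label{T:main}
There are absolute constants $\kappa$ and $d_0$ with the following property. For every $d\ge d_0$ with $d\ne2$ (mod $4$), there are at most $\kappa$ orthonormal eigenbases of $\bo F$ which together generate a $\mathbf 2$\textbf{-design}. Its at most $\kappa d^3$ vectors span pairwise distinct lines.
\end{theorem}

We start from random eigenbases and let them perform Brownian motions. These are coupled so that the noise in the total defect cancels, while the drift contracts it.
\begin{itemize}
\item The first subsection expresses the defect through tensor products.
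\item The second introduces the random bases and computes the mean and the drift of their defect.
\item The third shows that the derivative of the defect is well conditioned.
\item The last one constructs the coupling.
\end{itemize}

The letter $C$ denotes absolute constants. An event is \emph{overwhelming} if it fails with probability $O_t(d^{-t})$ for every $t$. We use the standard inequality
\begin{equation}\label{E:conc}
\|\varphi-\E\varphi\|_{L^t}\le C_t\,d^{-1/2}\,\|\nabla\varphi\|_{L^t}\qquad(t\ge2)
\end{equation}
for locally Lipschitz $\varphi$. It holds on products of Haar distributed unitary groups $\mathcal U(n)$ with the Hilbert-Schmidt metric, on the unit sphere of $\mathbb C^n$, and for Gaussian vectors of covariance $\bo I/n$, provided that $n\ge d/40$. It follows from the logarithmic Sobolev inequalities for these spaces~\cite{AS94,Me19}.

\subsection{Some properties of Weyl-Heisenberg matrices}

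For $f\in\cE$ let $\bo T=\bo T_f=\sum_pf(p)\,\W_p\otimes\W_{-p}$. This matrix is Hermitian, and its partial traces vanish. From $\hat f=f$ we get $\SW\,\bo T=\bo T\,\SW=\bo T$. Also $\tr_2(\bo T^2)=d|f|^2\bo I$, so every orthogonal projection $\bo R$ satisfies
\begin{equation}\label{E:marg}
\|(\bo R\otimes\bo I)\bo T\|_2^2=d\,|f|^2\rank\bo R .
\end{equation}
For a matrix $\bo X$ with $d$ rows put $q_f(\bo X)=\tr\big(\bo T(\bo X\bo X^*)^{\otimes2}\big)$. Then $\langle f,D\rangle=\sum_{\psi\in\Psi}q_f(\psi)$.

\begin{lemma}\label{L:comp}
For $f\in\cE$ we have $\sum_\lambda\|\bo P_\lambda^{\otimes2}\bo T\bo P_\lambda^{\otimes2}\|_2^2\ge(d^2/16-Cd)|f|^2$.
\end{lemma}
\begin{proof}
We have $\bo P_\lambda\W_p\bo P_\lambda=\bo P_\lambda\widetilde\W_p$ with $\widetilde\W_p=\frac14\sum_j\W_{\varrho^jp}$. So the sum equals
\[
\frac14\sum_{k=0}^3\sum_{p,q}f(p)f(q)\,|\tr(\bo F^k\widetilde\W_p\W_{-q})|^2 .
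\]
Insert $|\tr\bo X|^2=\frac1d\sum_s\tr(\bo X\W_s\bo X^*\W_{-s})$ and sum over $q$. With $\hat f=f=f\circ\varrho$ this gives
\[
\frac1{16}\sum_{j,k=0}^3\ \sum_{p,s}f(p)f(s)\tr(\W_p\W_s\W_{-\varrho^jp}\W_{-\varrho^ks}).
\]
For $j=0$ the inner sum is $d\sum_sf(s)^2\tr(\W_s\W_{-\varrho^ks})$. This is $d^2|f|^2$ for $k=0$. It is nonnegative for $k\neq0$, by the remark on half-periods in Section~2. The terms with $k=0\ne j$ are nonnegative in the same way.

For $j,k\ne0$ the trace vanishes unless $(1-\varrho^j)p+(1-\varrho^k)s=0$. Each $p$ is then related to at most four $s$, and conversely. So these terms are $O(d)|f|^2$.
\end{proof}

\subsection{Some properties of random eigenbases}

We use three types of random eigenbases. Each type splits every eigenspace orthogonally in two ways: into \emph{cells}, with projections $\bo C_\sigma$ of rank $n_\sigma$, and into $\nu$ \emph{pieces}. The \emph{motion group} is the product of the unitary groups of the cells. We rotate the pieces by a Haar element of this group, and call the resulting projections $\bo S_j$. Then we choose a Haar distributed orthonormal basis in each rotated piece.

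For \emph{type I}, both the cells and the pieces are the eigenspaces themselves. For odd $d$ this is the only type.

For $4\mid d$, the matrices $\W_{h_1},\W_{h_2}$ are commuting involutions exchanged by $\bo F$. So $\bo H=\frac12(\W_{h_1}+\W_{h_2})$ commutes with $\bo F$, and $\W_{h_3}=\pm(2\bo H^2-\bo I)$. The cells of types II and III are the joint eigenspaces of $\bo F$ and $\bo H$. By~\eqref{E:tr} their dimensions are $d/16+O(1)$ for $\bo H=\pm1$, and $d/8+O(1)$ for $\bo H=0$. In each eigenspace of $\bo F$ choose orthonormal vectors $a_i,b_i,c_i,c_i'$ with $\bo H$-eigenvalues $1,-1,0,0$, which span all but $O(1)$ dimensions. With $\eta,\eta'=\pm1$, the pieces are
\begin{align*}
\text{\emph{type II} }(\nu=2):&\quad\operatorname{span}_i\{a_i+\eta c_i,\ b_i+\eta c_i'\},\\
\text{\emph{type III} }(\nu=4):&\quad\operatorname{span}_i\{a_i+\eta b_i+\eta'c_i+\eta\eta'c_i'\}.
\end{align*}
The leftover dimensions are added to one of the pieces.

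For all types, $\tr(\bo S_j\bo C_\sigma)=n_\sigma/\nu+O(1)$ within an eigenspace. Hence
\begin{equation}\label{E:ES}
\E\,\bo S_j=\bo P_\lambda/\nu+\textstyle\sum_\sigma O(1/d)\,\bo C_\sigma .
\end{equation}
So a basis vector has $\E\chi_\psi(p)=O(1/d)$ for $p\neq0$. By~\eqref{E:conc}, $\|\chi_\psi(p)\|_{L^t}=O_t(d^{-1/2})$. Therefore $\max_\psi\mu(\psi)$ has $L^t$-norm $O_t(d^{-2/5})$, and is overwhelmingly at most $d^{-2/5}$.

Call a projection $\bo P$ \emph{flat} if $\rank\bo P\ge d/40$ and $|\tr(\bo P\W_p)|\le d^{1/8}$ for all $p\ne0$. Let $\bo P$ project on the span of a prescribed set of basis vectors from one piece. For $p\ne0$, $\tr(\bo P\W_p)$ has mean $O(1)$ and gradient $O(\sqrt d)$, so its $L^t$-norms are bounded. If $\rank\bo P\ge d/40$, then $\bo P$ is thus overwhelmingly flat.

\begin{lemma}\label{L:mean}
For odd $d$, a basis of type I has $|\E D|=O(1/d)$. For $4\mid d$, the same holds for the union of four bases of types I, II, III, III.
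\end{lemma}
\begin{proof}
Let $n_j=\rank\bo S_j=d/(4\nu)+O(1)$. For one basis,
\[
\langle f,\E D\rangle=\sum_j\frac2{n_j+1}\sum_pf(p)\,\E|\tr(\bo S_j\W_p)|^2,
\]
and the expectations are bounded for $p\ne0$. We claim that for all but $O(1)$ points $p$,
\[
\textstyle\sum_j\E|\tr(\bo S_j\W_p)|^2=\theta(p)+O(1/d),
\]
where $\theta$ is bounded and depends only on $p$ modulo $2\Z_d^2$.

Each $\bo C_\sigma$ is a fixed linear combination of matrices $\bo F^k\W_h$ with half-periods $h$. So $\tr(\bo C_\sigma\W_p)=O(1)$ if $2p\ne0$. By~\eqref{E:ES}, the squared moduli of the means add up to $\frac1{4\nu}\sum_{k=1}^3|\tr(\bo F^k\W_p)|^2+O(1/d)$, which has the claimed form. By Schur orthogonality, the variances are
\[
\textstyle\sum_{\sigma,\sigma'}c_{\sigma\sigma'}\tr(\bo C_\sigma\W_p\bo C_{\sigma'}\W_{-p})+O(1/d),
\]
with $c_{\sigma\sigma'}=O(1/d)$ independent of $p$. Expand into terms $\tr(\bo F^k\W_h\W_p\bo F^l\W_{h'}\W_{-p})$. Such a term is $O(1)$ if $k+l\neq0$ (mod $4$). If $k=-l\ne0$, it vanishes for all but $O(1)$ points $p$. If $k=l=0$, it depends only on $p$ modulo $2\Z_d^2$. This proves the claim.

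The function $\theta$ is a combination of the characters $\omega^{[h,p]}$ with $2h=0$. Since $\hat f=f$, we get $\langle f,\E D\rangle=O(|f|/d)$ whenever $f$ vanishes at the half-periods. This settles odd $d$.

Let $4\mid d$. On each piece, $\W_{h_1}$ and $\W_{h_2}$ have the same compression as $\bo H$, and
\[
\E\sum_\psi|\chi_\psi(h)|^2=\sum_j\frac{\|\bo S_j\W_h\bo S_j\|_2^2+|\tr(\bo S_j\W_h)|^2}{n_j+1}.
\]
Up to $O(1/d)$, the values at $(h_1,h_2,h_3)$ are $(2,2,4)$, $(2,2,0)$ and $(0,0,0)$ for types I, II and III. So the four bases together have $\E D(h_i)=O(1/d)$.

Put $f_i=\delta_{h_i}+\hat\delta_{h_i}-(\delta_0+\hat\delta_0)/(d+1)$. Then $f_1+f_2$ and $f_3$ lie in $\cE$ and have bounded norm. Moreover $f_i(h_j)=\delta_{ij}+O(1/d)$ and $\langle f_i,D\rangle=2D(h_i)$. Subtracting suitable $O(|f|)$ multiples of $f_1+f_2$ and $f_3$ reduces any $f$ to the previous case.
\end{proof}

We give the Lie algebra of the motion group the norm $|\bo A|^2=\sum_\sigma\frac{n_\sigma}d\|\bo C_\sigma\bo A\|_2^2$, which is comparable to $\|\bo A\|_2^2$. Let $\Delta$ be the corresponding Laplacian.

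\begin{lemma}\label{L:drift}
For each type, $\E\,|\Delta D+4d(D-\E D)|^2\le Cd$.
\end{lemma}
\begin{proof}
A Hilbert-Schmidt orthonormal basis of the anti-Hermitian matrices on a cell satisfies $\sum_a\bo A_a\otimes\bo A_a=-\bo C_\sigma^{\otimes2}\,\SW$. With $w_\sigma=|\bo C_\sigma\psi|^2$, differentiating twice gives
\[
(\Delta+4d)\,q_f(\psi)=\sum_\sigma\frac{4d}{n_\sigma}\Big(2w_\sigma\tr\big(\bo T(\bo C_\sigma\otimes|\psi\rangle\langle\psi|)\big)-\re\langle\psi^{\otimes2}|\bo T\bo C_\sigma^{\otimes2}|\psi^{\otimes2}\rangle\Big).
\]
Thus $\Delta D+4dD$ is the orthogonal projection onto $\cE$ of the function
\[
p\mapsto\re\sum_\sigma\frac{4d}{n_\sigma}\big(2\tr(\bo C_\sigma\W_{-p})\,a_\sigma(p)-b_\sigma(p)\big),
\]
where
\[
a_\sigma(p)=\sum_\psi w_\sigma\chi_\psi(p),\qquad b_\sigma(p)=\sum_\psi\langle\psi|\W_p\bo C_\sigma|\psi\rangle\langle\psi|\W_{-p}\bo C_\sigma|\psi\rangle .
\]
Here $\psi$ runs over the basis of the eigenspace $\lambda$ containing the cell. The law of the basis is invariant under the motion group, so $\E\Delta D=0$. It remains to bound the sum of the variances over $p\ne0$.

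By~\eqref{E:orth}, $\sum_p|\nabla b_\sigma(p)|^2\le Cd^2$. So~\eqref{E:conc} gives $\sum_p\operatorname{Var}b_\sigma(p)\le Cd$.

Replacing $w_\sigma$ by $w_\sigma-n_\sigma/n_\lambda$ changes $a_\sigma(p)$ by a constant. By~\eqref{E:conc} and~\eqref{E:ES}, both factors of each summand then have second moment $O(1/d)$. So the gradient of the sum has bounded second moment, and $\operatorname{Var}a_\sigma(p)\le C/d$. Finally, $\sum_p|\tr(\bo C_\sigma\W_p)|^2\le d^2$.
\end{proof}

\subsection{Some properties of the derivative of the defect}

The gradient of $q_f$ at $\bo X$ is $4\bo K(\bo X)f$, where $\bo K(\bo X)$ is the real-linear map on $\cE$ given by
\[
\bo K(\bo X)f=\tr_2\big(\bo T(\bo I\otimes\bo X\bo X^*)\big)\bo X=\sum_pf(p)\tr(\bo X^*\W_{-p}\bo X)\,\W_p\bo X .
\]
For unit vectors, $\|\bo K(\psi)\|\le\sqrt d$ by~\eqref{E:orth}. For any vector $x$,
\begin{equation}\label{E:lip}
\|\partial_v\bo K(x)\|\le\big(|x|^2+3\sqrt d\,\mu(x)\big)|v| .
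\end{equation}
To see this, let $u,v,f$ have norm $1$. Then $\langle u|\partial_v\bo K(x)f\rangle$ equals
\[
2\sum_pf(p)\langle u|\W_p|v\rangle\chi_x(-p)+\sum_pf(p)\langle u|\W_p|x\rangle\langle v|\W_{-p}|x\rangle .
\]
Apply the Cauchy-Schwarz inequality. For the first sum use~\eqref{E:orth}. For the second use $\sum_p|\langle u|\W_p|x\rangle|^4=\sum_p|\chi_u\chi_x|^2\le|x|^4+d\mu(x)^2$, which follows from~\eqref{E:dual}.

For a prime $r$ fix $r+1$ mutually unbiased bases of $\mathbb C^r$. Their vectors $v$ form a $2$-design~\cite{KR05}. Hence $\sum_vq_f(\bo Xv)=2q_f(\bo X)$ for all $d\times r$ matrices $\bo X$, and by differentiation
\begin{equation}\label{E:mub}
\textstyle\sum_v(\bo K(\bo Xv)f)\,v^*=2\bo K(\bo X)f .
\end{equation}

\begin{lemma}\label{L:K}
Let $\bo P$ be flat of rank $n$, and let $r$ be $1$ or a fixed prime. In the range of $\bo P$, let $\psi$ be a uniform unit vector and $\bo X$ a uniform orthonormal $r$-frame. The following hold uniformly in $\bo P$, in orthogonal projections $\bo R$, in unit $f\in\cE$, and in operators $\bo G\ge0$ on $\cE$ with $\tr\bo G^4\le d^2$.
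\begin{itemize}
\item[(a)] $\E|\bo R\bo K(\psi)f|^2=2n^{-3}\|(\bo R\otimes\bo P)\bo T\bo P^{\otimes2}\|_2^2+o(1/d)$, and $\E\,q_f(\psi)^2=o(1/d)$.
\item[(b)] $\E\|\bo R\bo K(\bo X)f\|_2^2\le Cr^2d^{-2}\rank\bo R+o(1/d)$.
\item[(c)] Overwhelmingly $\|\bo K(\bo X)\bo G^{1/2}\|^2\le\beta_r$, where $\beta_r$ depends only on $r$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $x$ be a complex Gaussian vector in $\mathbb C^d$ with covariance $\bo I/n$, and let $y=\bo Px=|y|\psi$. The partial traces of $\bo T$ vanish, so $\bo K(x)f$ is a Wick ordered cubic polynomial. Its conditional expectation given $y$ is the Wick ordered polynomial
\[
\bo K(y)f-2\bo L(y)f,\qquad\bo L(y)f=\frac1n\sum_pf(p)\tr(\bo P\W_{-p})\W_py .
\]
After applying $\bo R$, its second moment is exactly $2n^{-3}\|(\bo R\otimes\bo P)\bo T\bo P^{\otimes2}\|_2^2=O(1/d)$. Flatness gives $\E|\bo L(y)f|^2=O(d^{-7/4})$ and $\|\bo L(\psi)\|=O(d^{-3/8})$. Since $|y|$ is independent of $\psi$ and $\E|y|^6=1+O(1/d)$, the first assertion follows.

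The mean of $q_f(\psi)$ is $\frac2{n(n+1)}\sum_pf(p)|\tr(\bo P\W_p)|^2=O(d^{-3/4})$. Its variance is $O(d^{-2})$, by~\eqref{E:conc} and the first assertion.
\smallskip

(b) The column of $\bo K(\bo X)f$ belonging to a column $\psi$ of $\bo X$ is $\bo K(\psi)f+\bo B\psi$. Here $\bo B=\tr_2(\bo T(\bo I\otimes\bo Y))$, and $\bo Y$ projects on the other $r-1$ columns. The first term is covered by (a) and~\eqref{E:marg}. For the second, conditioning on the other columns gives $\E|\bo R\bo B\psi|^2\le\frac Cd\,\E\|\bo R\bo B\|_2^2$.

By flatness, the mean $(r-1)\bo P/n$ of $\bo Y$ contributes $o(1)$ to $\E\|\bo R\bo B\|_2^2$. By unitary invariance, the covariance operator of $\bo Y$ is at most $r/(n^2-1)$. The linear map $\bo Y\mapsto\bo R\bo B$ has squared Hilbert-Schmidt norm $d\rank\bo R$, by~\eqref{E:marg}. So $\E\|\bo R\bo B\|_2^2\le Cr\,d^{-1}\rank\bo R+o(1)$. Now sum over the $r$ columns.
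\smallskip

(c) Let $\bo G$ have eigenvalues $\gamma_j$ and orthonormal eigenvectors $f_j$. Since $\dim\cE\le d^2$, we have $\tr\bo G\le d^2$, $\|\bo G\|_2\le d$ and $\|\bo G\|\le\sqrt d$. With $x$ as in (a), put $\varphi(x)=\|\bo K(x)\bo G^{1/2}\|$. Then $\varphi^2\le\|\bo M\|$ for
\[
\bo M=\textstyle\sum_j\gamma_j\,|\bo K(x)f_j\rangle\langle\bo K(x)f_j| .
\]
Regard $\bo T_{f_j}$, with row indices $a,b$ and column indices $c,c'$, as a vector $t_j\in(\mathbb C^d)^{\otimes4}$. Put $\boldsymbol\Gamma=\sum_j\gamma_jt_jt_j^*$. Each $t_j$ is symmetric in $c,c'$. So Wick's product formula writes $\bo M$ as a sum of boundedly many Wick ordered polynomials, of degree $6-2|I|$ and with coefficients $n^{-|I|}\tr_I\boldsymbol\Gamma$, where $I\subseteq\{b,c,c'\}$. The constant term is $2n^{-3}d\tr(\bo G)\bo I$, which is bounded. Each other term has expected squared Hilbert-Schmidt norm at most $Cn^{-6}\|\tr_I\boldsymbol\Gamma\|_2^2$.

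For $|I|\le2$ consider the completely positive map $\bo G\mapsto\tr_I\boldsymbol\Gamma$. It multiplies traces by $d^2$. It also maps the identity to a matrix of norm at most $d^2$. Indeed, replacing the $t_j$ by all tensors $\W_p\otimes\W_{-p}$ can only increase this matrix. The result is $d^2$ times a projection for $I=\emptyset$, it is $d\,\bo I$ for $I=\{b\},\{c'\}$, and it is $d^2\bo I$ for $I=\{b,c'\},\{c,c'\}$. The two remaining cases follow from the symmetry of the $t_j$. The Kadison-Schwarz inequality now gives $\|\tr_I\boldsymbol\Gamma\|_2\le d^2\|\bo G\|_2\le d^3$. Hence $\E\varphi\le C$.

By~\eqref{E:conc}, $\|\mu(x)\|_{L^t}=O_t(d^{-2/5})$. So~\eqref{E:lip} and~\eqref{E:conc} give $\|\varphi-\E\varphi\|_{L^t}=O_t(d^{-1/2+1/4+1/10})$. Conditioning on $\psi$ and using $\E|y|^3\ge1\ge\E|y|$, we obtain from Jensen's inequality
\[
\|\bo K(\psi)\bo G^{1/2}\|\le\E(\varphi\mid\psi)+2d^{1/4}\|\bo L(\psi)\|=\E(\varphi\mid\psi)+O(d^{-1/8}).
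\]
Markov's inequality proves (c) for $r=1$. The general case follows from~\eqref{E:mub}, since each $\bo Xv$ is a uniform unit vector.
\end{proof}

To add up such maps without losing a factor $\log d$, we use the barrier method of {\sc Batson, Spielman} and {\sc Srivastava}~\cite{BSS12}. Its random form is due to {\sc Srivastava} and {\sc Vershynin}~\cite{SV13} and, for higher rank, to {\sc Youssef}~\cite{Yo13}. We need the following variant.

\begin{lemma}\label{L:barrier}
Fix $a,b>0$ and $\beta\ge1$. Let $\bo K_1,\dots,\bo K_t$, $t\le d^2$, be an adapted sequence of random linear maps on $\cE$ with $\|\bo K_j\|\le d$, and put $\bo Q_j=\bo K_j^T\bo K_j$. Assume that, conditionally on the past,
\[
\Pr\big(\|\bo K_j\bo G^{1/2}\|^2>\beta\big)\le d^{-10}\quad\text{for every }\bo G\ge0\text{ with }\tr\bo G^4\le d^2 .
\]
Then for large $d$:
\begin{itemize}
\item[(a)] If $\E(\bo Q_j\mid\text{past})\le b/d$, then $\sum_j\bo Q_j\le8bt/d+16\beta$ with probability at least $0.99$.
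\item[(b)] If $\E(\bo Q_j\mid\text{past})\ge a/d$, then $\sum_j\bo Q_j\ge at/(8d)-16\beta$ with probability at least $0.99$.
\end{itemize}
The hypotheses on the conditional laws may fail on an event of total probability $o(1)$.
\end{lemma}
\begin{proof}
Put $\bo B_j=16\beta+8bj/d-\sum_{i\le j}\bo Q_i$ in case (a), and $\bo B_j=16\beta-aj/(8d)+\sum_{i\le j}\bo Q_i$ in case (b). Let $\Phi_j=\tr\bo B_j^{-4}$. Stop as soon as a hypothesis fails or $\Phi_j>d^2(4\beta)^{-4}$.

At step $j$ let $\bo G=(\bo B_{j-1}+8b/d)^{-1}$, respectively $\bo G=(\bo B_{j-1}-a/(8d))^{-1}$. Before stopping we have $\bo B_{j-1}\ge4\beta/\sqrt d$. So $\bo G>0$ and $\tr(2\beta\bo G)^4\le d^2$ in both cases. Therefore $\bo Y=\bo G^{1/2}\bo Q_j\bo G^{1/2}\le\frac12$, except with probability $d^{-10}$. In the exceptional case replace $\bo Q_j$ by $0$. This keeps $\bo B_j>0$, and in case (b) it leaves a conditional mean of at least $a/(2d)$.

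The Araki-Lieb-Thirring inequality~\cite{Ar90} states that $\tr(\bo G^{1/2}\bo Z\bo G^{1/2})^4\le\tr(\bo G^4\bo Z^4)$ for $\bo Z\ge0$. Apply it with $\bo Z=(1\mp\bo Y)^{-1}$. On $[0,\frac12]$ we have $(1-y)^{-4}\le1+30y$ and $(1+y)^{-4}\le1-y$. Together with the convexity of $x^{-4}$ this yields
\begin{align*}
\text{(a)}\quad&\Phi_j\le\tr\bo G^4+30\tr(\bo G^5\bo Q_j),&\Phi_{j-1}&\ge\tr\bo G^4+\tfrac{32b}d\tr\bo G^5,\\
\text{(b)}\quad&\Phi_j\le\tr\bo G^4-\tr(\bo G^5\bo Q_j),&\Phi_{j-1}&\ge\tr\bo G^4-\tfrac a{2d}\tr\bo G^5 .
\end{align*}
So the stopped sequence $\Phi_j$ is a nonnegative supermartingale. Since $\Phi_0\le d^2(16\beta)^{-4}$, it crosses the threshold with probability at most $4^{-4}$. If there is no stop and no replacement, $\bo B_t>0$ is the assertion.
\end{proof}

When an orthonormal basis is rotated, the contributions of two vectors to the derivative may cancel. We prevent this by giving some vectors more weight.

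Fix $\varepsilon>0$, a prime $r$ and an integer $N$. Take a basis of type I. In each eigenspace call the first $s_\lambda$ vectors \emph{single}, where $\varepsilon d\le s_\lambda\le\varepsilon d+r$ and $r$ divides $n_\lambda-s_\lambda$. Group the others into $r$-frames $\bo X$. Each of the $r+1$ mutually unbiased bases $\{v\}$ gives an orthonormal eigenbasis, consisting of the single vectors and all $\bo Xv$. We call these $r+1$ bases a \emph{packet}. Each of them is of type I, and one motion group moves them together.

A \emph{cluster} consists of $N$ independent packets. For $4\mid d$ it also contains $N(r+1)$ independent bases of type II and $2N(r+1)$ of type III. Its motion group is the product of the groups of its parts. Let $\bo J$ be the derivative of its defect, a linear map from the Lie algebra to $\cE$. Put
\[
s(\bo J)=\min_{|f|=1}|\bo J^Tf|,\qquad Y=\Big\|\sum_\psi\bo K(\psi)^T\bo K(\psi)\Big\|^{1/2},\qquad\ell=1+3\sqrt d\,\max_\psi\mu(\psi),
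\]
where $\psi$ runs over the cluster.

\begin{lemma}\label{L:cond}
There are absolute constants $\varepsilon,r,N,M$ such that overwhelmingly
\[
s(\bo J)\ge2,\qquad\|\bo J\|\le M-1,\qquad Y\le M,\qquad\max_\psi\mu(\psi)\le d^{-2/5}.
\]
At every cluster, the derivatives of $Y$ and of $\bo J$ with respect to the bases are $O(\ell)$ and $O(\ell+Y)$.
\end{lemma}
\begin{proof}
For one part of the cluster,
\[
\langle f,\bo J\bo A\rangle=4\re\tr(\bo A^*\bo Z),\qquad\bo Z=\textstyle\sum_\psi(\bo K(\psi)f)\,\psi^*.
\]
So this part of $\bo J^Tf$ has norm comparable to that of the cell-diagonal part of $\bo Z-\bo Z^*$. Orthonormality of the bases gives $\|\bo J\|=O(Y)$. Together with~\eqref{E:lip} it also gives the bounds on the derivatives.

We will reveal basis vectors successively. Given the past, the next vector or frame is uniform in the unrevealed part of its piece. This part will always have dimension at least $d/40$. So it is overwhelmingly flat, and Lemma~\ref{L:K} supplies the hypotheses of Lemma~\ref{L:barrier}.
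\smallskip

\emph{Upper bound.} For a single basis, reveal the pieces and then half of the vectors in each piece. Treat the other halves in the same way. Lemma~\ref{L:barrier}(a) shows that the quantity $Y$ of this basis is at most $C$ with probability at least $0.98$. By~\eqref{E:conc} its fluctuations are $O_t(d^{-2/5})$ in $L^t$. So for any fixed $r,N$, the quantity $Y$ of the cluster is bounded, both overwhelmingly and in each $L^t$.

It follows that $s(\bo J)$ also has fluctuations $O_t(d^{-2/5})$. It remains to show that $s(\bo J)\ge3$ with probability at least $\frac12$.
\smallskip

\emph{Lower bound.} Here $C$ is independent of $\varepsilon,r,N$, and $|f|=1$. For a packet,~\eqref{E:mub} gives
\[
\bo Z=(r+1)\sum_{\psi\text{ single}}(\bo K(\psi)f)\psi^*+2\sum_{\bo X}(\bo K(\bo X)f)\bo X^* .
\]
Let $\bo R_\lambda$ project on the single vectors of the eigenspace $\lambda$. Keeping only the blocks $(\bo P_\lambda-\bo R_\lambda)(\bo Z-\bo Z^*)\bo R_\lambda$, we get
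\begin{equation}\label{E:split}
C|\bo J^Tf|\ge(r+1)\sqrt{\Sigma_1}-2\sqrt{\Sigma_2},
\end{equation}
where
\[
\Sigma_1=\sum_{\psi\text{ single}}|(\bo P_\lambda-\bo R_\lambda)\bo K(\psi)f|^2,\qquad\Sigma_2=\sum_{\bo X}\|\bo R_\lambda\bo K(\bo X)f\|_2^2 .
\]
The sums extend over all $N$ packets, and $\lambda$ is the eigenvalue of $\psi$ or $\bo X$.

Let $\psi$ be the $i$-th vector of the eigenspace $\lambda$, with $i\le\varepsilon d$. Let $\bo P_{\lambda,i}$ project on $\psi$ and all later vectors, and $\bo R_{\lambda,i}$ on the later single vectors. Then
\[
\bo P_\lambda-\bo R_\lambda=(\bo P_{\lambda,i}-|\psi\rangle\langle\psi|)-\bo R_{\lambda,i}.
\]
First reveal these vectors in increasing order, one from each eigenspace per step and packet after packet. By~\eqref{E:marg}, replacing one factor $\bo P_\lambda$ by $\bo P_{\lambda,i}$ in Lemma~\ref{L:comp} changes the norm by at most $\sqrt\varepsilon\,d$. So for small $\varepsilon$,
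\[
\textstyle\sum_\lambda\|\bo P_{\lambda,i}^{\otimes2}\bo T\bo P_{\lambda,i}^{\otimes2}\|_2^2\ge d^2/100 .
\]
Since $\langle\psi|\bo K(\psi)f\rangle=q_f(\psi)$, Lemma~\ref{L:K}(a) shows that the four maps $(\bo P_{\lambda,i}-|\psi\rangle\langle\psi|)\bo K(\psi)$, stacked, satisfy Lemma~\ref{L:barrier}(b) with $a=\frac12$. Their total contribution to $\Sigma_1$ is at least $\varepsilon N/17-C$.

Next reveal the single vectors in decreasing order. Now $\bo R_{\lambda,i}$ belongs to the past and has rank at most $2\varepsilon d$. Lemma~\ref{L:K}(b) and Lemma~\ref{L:barrier}(a), with $b=C\varepsilon$, bound the subtracted terms by $C\varepsilon^2N+C$. Fix $\varepsilon$ so small that
\[
\Sigma_1\ge\varepsilon N/20-C .
\]

For $\Sigma_2$ reveal all single vectors first, and then half of the frames in each eigenspace. Treat the other half in the same way. Lemma~\ref{L:barrier}(a) applies with $b=Cr^2\varepsilon$ and $t\le Nd/r$, and gives
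\[
\Sigma_2\le C\varepsilon rN+C\beta_r .
\]
With probability at least $0.96$, these estimates hold for all unit $f$ at once. Choose $r$ with $(r+1)^2/20>4Cr$. Then the right side of~\eqref{E:split} tends to infinity with $N$, and we fix $N$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Couplings with prescribed marginals and constant sum are known as \emph{joint mixes} ({\sc Wang} and {\sc Wang}~\cite{WW16}). Related uses of covariances and of dependent Gaussian vectors appear in~\cite{SCPW12,So26}. We apply such a coupling to Brownian increments.

\begin{proof}
Take $m=\lceil M^2\rceil+2$ independent clusters $\Psi_1,\dots,\Psi_m$. They contain at most $\kappa=4mN(r+1)$ bases.
\smallskip

\emph{The coupling.} Suppose that all $\bo B_i=\bo J_i\bo J_i^T$ satisfy $1\le\bo B_i\le M^2$. Then the matrices
\[
\frac m{m-2}\Big(\bo B_i-\frac1{m(m-1)}\sum_j\bo B_j\Big)
\]
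are positive definite. Let $z_i$ be independent centered Gaussian vectors in $\cE$ with these covariances. The vectors $y_i=z_i-\frac1m\sum_jz_j$ have covariance $\bo B_i$ and sum $0$. With further independent standard Gaussian vectors $\eta_i$, put
\[
\xi_i=\bo J_i^T\bo B_i^{-1}y_i+(\bo I-\bo J_i^T\bo B_i^{-1}\bo J_i)\eta_i .
\]
Each $\xi_i$ is a standard Gaussian vector in the Lie algebra, and $\sum_i\bo J_i\xi_i=0$. Using positive square roots of the covariances, we can write $(\xi_1,\dots,\xi_m)$ as a linear image of one standard Gaussian vector. The coefficients are smooth functions of the clusters.

Apply these coefficients to the increments of a Brownian motion, to define It\^o differentials $\mathrm d\xi_i$. Solve
\[
\mathrm d\Psi_i=\mathrm d\xi_i\,\Psi_i+\tfrac12\textstyle\sum_a\bo A_a^2\,\Psi_i\,\mathrm dt,
\]
where $\bo A_a$ is an orthonormal basis of the Lie algebra. Do so until the first time $t_*$ at which $1<\bo B_i<M^2$ fails for some $i$. After $t_*$ use independent Brownian increments.

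By L\'evy's characterization, each $\xi_i$ is a standard Brownian motion, independent of the initial clusters. So each $\Psi_i$ on its own is moved by a Brownian motion of its motion group. In particular, \emph{at every time it has the law of a random cluster}.

We show that $t_*>1$ with probability $1-o(1)$. Lemma~\ref{L:cond} holds overwhelmingly at all multiples of $d^{-10}$ in $[0,1]$. The group has dimension $O(d^2)$, so overwhelmingly each cluster moves less than $d^{-2}$ between consecutive such times. Finally, $\bo J$ is globally Lipschitz with constant $O(d)$, because $\ell=O(\sqrt d)$ and $Y=O(d)$ everywhere.
\smallskip

\emph{Decay of the defect.} Let $\bar D$ be the mean defect of a cluster. Put $Z=\sum_i(D(\Psi_i)-\bar D)$ and $R=\Delta D+4d(D-\bar D)$. Before $t_*$ the martingale terms $\bo J_i\,\mathrm d\xi_i$ in It\^o's formula add up to zero. So
\[
\dot Z=-2dZ+\tfrac12\textstyle\sum_iR(\Psi_i).
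\]
On the event $t_*>1$ this gives
\[
|Z(1)|\le e^{-2d}|Z(0)|+\frac12\int_0^1e^{-2d(1-t)}\sum_i|R(\Psi_i(t))|\,\mathrm dt .
\]
Trivially $|Z(0)|=O(d^2)$. By Lemma~\ref{L:drift} the right side has expectation $O(d^{-1/2})$. By Lemma~\ref{L:mean}, $|\bar D|=O(1/d)$. Hence there are clusters which all satisfy the bounds of Lemma~\ref{L:cond}, and whose total defect $D_*$ has norm $O(d^{-1/2})$.
\smallskip

\emph{Exact solution.} Within distance $d^{-2/5}$ of the first cluster we have $\max_\psi\mu(\psi)=O(d^{-2/5})$, hence $\ell=O(d^{1/10})$. So $Y$ and $\bo J$ change only by $O(d^{-3/10})$ there, and $s(\bo J)\ge1$. Keeping the vector $D_*$ fixed, move the first cluster for unit time with velocity $-\bo J^T(\bo J\bo J^T)^{-1}D_*$. The speed is $O(d^{-1/2})$, so the path stays in this neighbourhood. The defect changes at the constant rate $-D_*$, and the total defect ends at $0$. All motions preserve orthonormal eigenbases of $\bo F$.
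\smallskip

\emph{Distinct lines.} Since $\mu(\psi)<1$, each orbit consists of $d^2$ distinct lines. If the orbits of two members of the family meet, a small rotation in the basis of one of them, fixing the other, separates them. A third cluster has surjective derivative, so it can compensate the small change of the defect. We remove the finitely many coincidences one after another.
\end{proof}

\section{State space}

The basis $\{\W_p\psi\}$ obtained from an eigenbasis of $\bo F$ diagonalizes the displaced Fourier matrix $\W_p\bo F\W_p^{-1}$. Measurements in such bases determine every state by the linear formula for $2$-designs ({\sc S\l omczy\'nski} and {\sc Szymusiak}~\cite{SS20}). This extends the corollary in~\cite{Za22}.

\begin{corollary}
Let $\Psi$ be the union of the $k\le\kappa$ bases of Theorem~\ref{T:main}, or of the $k\le2$ bases of Proposition~\ref{P:prime}(a) or (b). Put $\bo P_{\psi,p}=\W_p|\psi\rangle\langle\psi|\W_p^{-1}$. Every matrix $\boldsymbol\rho$ of trace $1$ satisfies
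\[
\boldsymbol\rho=\frac{d+1}{kd^2}\sum_{\psi\in\Psi}\sum_p\tr(\boldsymbol\rho\bo P_{\psi,p})\,\bo P_{\psi,p}-\bo I .
\]
\end{corollary}
\begin{proof}
Multiply the $2$-design identity for the $kd^3$ vectors by $\bo I\otimes\boldsymbol\rho$, and trace out the second factor.
\end{proof}

For $d=2$ (mod $4$) no such reconstruction exists. By the proof of Proposition~\ref{P:no}, these measurements cannot distinguish the two states $(\bo I\pm\W_{h_3})/d$.

\section{Concluding remarks}

By Theorem~\ref{T:main} and Proposition~\ref{P:no}, eigenvectors of the Fourier matrix of large order $d$ can generate a $2$-design if and only if $d\neq2$ (mod $4$), and then $O(d)$ of them suffice. By Proposition~\ref{P:prime} and~\cite{Za22}, a single basis of unit eigenvectors suffices for every odd prime.

The proof of Theorem~\ref{T:main} is probabilistic, and we have not computed $\kappa$ or $d_0$. It remains open whether one orthonormal eigenbasis is enough for all large $d\ne2$ (mod $4$). The case $d=5$ shows that this cannot hold without exceptions.

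\begin{thebibliography}{99}\small
\bibitem{AS94} S. Aida, D. Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, Math. Res. Lett. 1 (1994).
\bibitem{Ap05} D. M. Appleby, Symmetric informationally complete-positive operator valued measures and the extended Clifford group, J. Math. Phys. 46 (2005), 052107.
\bibitem{Ar90} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19 (1990).
\bibitem{ABPR26} A. Arman, A. Bondarenko, A. Prymak, D. Radchenko, A construction of spherical $5$-designs with $O(d^2)$ points, arXiv:2606.01376.
\bibitem{BI86} R. Balian, C. Itzykson, Observations sur la m\'ecanique quantique finie, C. R. Acad. Sci. Paris 303 (1986).
\bibitem{BSS12} J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012), 1704--1721.
\bibitem{GHS08} S. Gurevich, R. Hadani, N. Sochen, The discrete Fourier transform: A canonical basis of eigenfunctions, arXiv:0808.3214.
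\bibitem{KR05} A. Klappenecker, M. R\"otteler, Mutually unbiased bases are complex projective 2-designs, arXiv:quant-ph/0502031.
\bibitem{Me19} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019, Chapter 5.
\bibitem{SCPW12} J. Saunderson, V. Chandrasekaran, P. Parrilo, A. Willsky, Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting, SIAM J. Matrix Anal. Appl. 33 (2012).
\bibitem{SS20} W. S\l omczy\'nski, A. Szymusiak, Morphophoric POVMs, generalised qplexes, and 2-designs, Quantum 4 (2020), 338.
\bibitem{So26} A. Song, Sum of Gaussian vectors and large sets, arXiv:2602.22342.
\bibitem{SV13} N. Srivastava, R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, Ann. Probab. 41 (2013), 3081--3111.
\bibitem{Va26} B. Varadarajan, Exact Weyl-Heisenberg SICs from ghost-guided algebraic reconstruction, arXiv:2612.04533.
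\bibitem{WW16} B. Wang, R. Wang, Joint mixability, Math. Oper. Res. 41 (2016).
\bibitem{Yo13} P. Youssef, Estimating the covariance of random matrices, arXiv:1301.6607.
\bibitem{Za22} G. Zauner, The finite Fourier Transform and projective 2-designs, arXiv:2207.09922.
\end{thebibliography}

\end{document}
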